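# A short proof of Henry's reconstruction theorem for Boolean locally separated toposes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henry proved that a Boolean locally separated topos classifies the non-degenerate normal symmetric monoidal representations of its category of Hilbert spaces, and also those of its category of square-integrable Hilbert spaces. We prove both statements by one elementary argument, over an arbitrary Grothendieck topos and without choice. An average over a sphere produces group-like vectors, replacing constructive Gelfand duality. Evaluating local sections at these vectors then gives both the geometric morphism and the comparison isomorphism.

## 1. Introduction

### The theorem

Toposes are Grothendieck toposes. As in [H1], the base satisfies excluded middle, and choice is not assumed. Hilbert spaces in a topos $\mathcal E$ are over the Dedekind complex numbers and are complete for Cauchy filters. Inner products are linear in the second variable, and $a^*$ denotes the functional $\langle a,-\rangle$.

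Hilbert spaces, with the adjointable operators bounded by an external constant, form a symmetric monoidal $C^*$-category $\mathcal H(\mathcal E)$. A Hilbert space is *inhabited* if internally it has a unit vector. A family of morphisms $H_i\to H$ is *total* if internally their ranges span a dense subspace. For a decidable object $X$, the space $\ell^2X$ has orthonormal basis $(\delta_x)_{x\in X}$. For a geometric morphism $f$, we write $f^\sharp H$ for the separated completion of $f^*H$.

A topos is *separated* if its diagonal is proper [MV]. An object $X$ of a Boolean topos $\mathcal T$ is *separating* if $\mathcal T/X$ is separated, and $\mathcal T$ is *locally separated* if it has an inhabited separating object.

A Hilbert space $H$ of $\mathcal T$ is *square-integrable* if the morphisms $\ell^2X\to H$ form a total family for some separating $X$. This is Henry's condition that $H$ be quasi-contained in $\ell^2X$: the central support of $\ell^2X$ acts on $H$ as the projection onto the closed span of these ranges. The square-integrable spaces form a full subcategory $\mathcal H^{\rm red}(\mathcal T)$ closed under $\otimes$.

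Let $\mathcal C$ be $\mathcal H(\mathcal T)$ or $\mathcal H^{\rm red}(\mathcal T)$. A *representation* of $\mathcal C$ in $\mathcal E$ will mean a $*$-functor $\rho:\mathcal C\to\mathcal H(\mathcal E)$ with three properties.

- It is *symmetric monoidal*, with unitary structure maps, which we suppress. For $\mathcal H^{\rm red}(\mathcal T)$, the axioms involving the unit are omitted.
- It is *normal*: if a bounded increasing net of positive operators $a_i$ has supremum $a$, then internally $\rho(a_i)\to\rho(a)$ weakly.
- It is *non-degenerate*. For $\mathcal H(\mathcal T)$, this means that $\rho$ preserves inhabited spaces. For $\mathcal H^{\rm red}(\mathcal T)$, it means that some $\rho(H)$ is inhabited.

A *morphism* of representations is a natural, monoidal family of linear isometries, which need not have adjoints. Call the resulting category $\operatorname{Rep}(\mathcal C,\mathcal E)$. Morphisms $f\to f'$ of geometric morphisms are natural transformations $f^*\to f'^*$.

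> **Theorem** (Henry [H1, Theorems 5.5 and 5.8]). Let $\mathcal T$ be a Boolean locally separated topos, and let $\mathcal C$ be $\mathcal H(\mathcal T)$ or $\mathcal H^{\rm red}(\mathcal T)$. For every topos $\mathcal E$, the functor
> $$\operatorname{Geom}(\mathcal E,\mathcal T)\longrightarrow\operatorname{Rep}(\mathcal C,\mathcal E),\qquad f\longmapsto f^\sharp,$$
> is an equivalence of categories.

### Previous work

To my knowledge, the only earlier proof is Henry's [H1, §§6–7]. It has four stages.

1. It builds an approximate unit in $\rho(\ell^2X)$ and shows that the multiplication operators generate a $C^*$-algebra compatible with base change. It then proves that the localic spectrum of this algebra is discrete. This uses constructive Gelfand duality [BM, CS], together with its non-unital extension and a criterion for openness of the spectrum [H3].
2. It makes these spectra functorial by a calculation with matrix coefficients, and obtains $f$.
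3. It identifies $\rho$ with $f^\sharp$ on $\mathcal H^{\rm red}(\mathcal T)$, using the theory of generators in monotone complete $C^*$-categories.
4. It passes to $\mathcal H(\mathcal T)$ through a theory of $\ell^2X$-modules, an absorption theorem and a descent argument.

The first stage is related to the description of orthonormal bases by Frobenius algebras. That description is due to Coecke, Pavlović and Vicary [CPV] in finite dimensions. The non-unital case was studied by Abramsky and Heunen [AH] and settled by Poinsot [P], using classical Banach algebra theory. Heunen and Reyes [HR] treat unital algebras over a locally compact space. These results do not cover non-unital algebras in an arbitrary topos.

### What is new

The contribution is a simpler proof, with two new ingredients.

- **A direct construction of group-like vectors** (Proposition 2). It works constructively in any special commutative Frobenius algebra on a Hilbert space, using a polynomial average and a binomial series. It replaces stage 1, and needs no spectrum, approximate unit or change of base.
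- **Evaluation of sections at group-like vectors** (§4). Four formal rules and one lemma on finite fibres replace the machinery of stages 2–4. The isomorphism $f^\sharp H\cong\rho(H)$ is given by one formula for every $H$, so the two theorems are proved together.

From [H1] I keep the idea of recovering $f^*X$ as the group-like vectors of $\rho(\ell^2X)$, the use of flat functors and of maps with bounded fibres, and the operators $\delta_x\mapsto\delta_x\otimes\delta_{g(x)}$, which §4 generalises. No lemma of [H1] is assumed.

### Standard tools

Besides elementary Hilbert space theory, we use two facts about toposes.

**Proper maps** [MV, Chapter I]. A geometric morphism $D$ is proper when the internal frame $D_*\Omega$ is compact. Closed inclusions are proper, and proper maps are stable under composition and pullback.

**Diaconescu's theorem** [MM, VII.7–9]. Let $\mathcal S$ be a small full generating subcategory of $\mathcal T$. Then $f\mapsto f^*|_{\mathcal S}$ is an equivalence from $\operatorname{Geom}(\mathcal E,\mathcal T)$ to the category of functors $F:\mathcal S\to\mathcal E$ that preserve covers (jointly epimorphic families) and internally satisfy:

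- **(F1)** Some $F(X)$ is inhabited.
- **(F2)** Any $e\in F(X)$ and $e'\in F(Y)$ come from one element of some $F(Z)$, along arrows $X\leftarrow Z\to Y$.
- **(F3)** If $g,h:X\to Y$ and $F(g)e=F(h)e$, then $e$ comes from some $F(Z)$ along an arrow that equalises $g$ and $h$.

All reasoning about elements is internal. Existential quantifiers over external sets are interpreted as joins. In $\mathcal E$ we do not use excluded middle. We do use that a Dedekind real $x$ satisfies $x>r$ or $x<r'$ whenever $r<r'$, and that $\neg(x>0)$ implies $x\le0$.

## 2. Group-like vectors

This section takes place in an arbitrary topos.

A *Frobenius algebra* will mean a Hilbert space $A$ with an adjointable isometry $\Delta:A\to A\otimes A$ that is coassociative and cocommutative and satisfies
$$\Delta\Delta^*=(\Delta^*\otimes1)(1\otimes\Delta).$$
No unit is assumed. The basic example is $\ell^2X$ with $\Delta\delta_x=\delta_x\otimes\delta_x$.

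The product $ab=\Delta^*(a\otimes b)$ is commutative and associative, and $\|ab\|\le\|a\|\|b\|$. Write $L_a$ for multiplication by $a$. The axioms give
$$L_a^*=(a^*\otimes1)\Delta,\qquad \Delta L_a=(L_a\otimes1)\Delta=(1\otimes L_a)\Delta.\tag{1}$$
Hence $L_a^*L_b=(a^*\otimes L_b)\Delta=L_bL_a^*$. So all the operators $L_a$ and $L_b^*$ commute.

A vector $e$ is *group-like* if $\|e\|=1$ and $\Delta e=e\otimes e$.

**Lemma 1.** *Let $e,e'$ be group-like. Then $ea=\langle e,a\rangle e$ for all $a\in A$. Moreover, either $e=e'$ or $\langle e,e'\rangle=0$.*

*Proof.* By (1), $e\otimes ae=ae\otimes e$. Applying $e^*\otimes1$ gives $ae=\langle e,ae\rangle e$, and $\langle e,ae\rangle=\langle e\otimes e,a\otimes e\rangle=\langle e,a\rangle$.

Since $\Delta$ is an isometry, $z=\langle e,e'\rangle$ satisfies $z^2=z$. Either $|z|<1$, so that $z=0$, or $|z|>0$, so that $z=1$ and $e=e'$. ∎

In particular, the group-like vectors of $\ell^2X$ are exactly the $\delta_x$, since every unit vector $e$ has $|\langle\delta_x,e\rangle|>0$ for some $x$.

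**Proposition 2.** *If $v\in A$ and $\|v\|>0$, there is a group-like $e$ with $|\langle e,v\rangle|>0$.*

Step 1 below uses the averaging device behind the post-selection technique [CKR]. Step 2 ends with the usual correction of an almost idempotent element of a Banach algebra.

*Proof.* Assume $\|v\|=1$. Fix positive rationals $c,t<1$ with $c^8>1-10^{-4}$ and $t>c^2$.

**Step 1: there are a unit vector $w$ and a power of two $n\ge4$ with**
$$\|w^nv\|>c^n.\tag{2}$$

Approximate the unit vector $\Delta v$ by a finite sum of simple tensors, and apply Gram–Schmidt to the first factors. At each stage the residual vector has positive norm and can be normalised, or is smaller than a prescribed tolerance and can be discarded. For good enough approximations, this yields orthonormal $u_1,\dots,u_d$ with
$$\sum_i\|(u_i^*\otimes1)\Delta v\|^2>t.$$
Put $L_i=L_{u_i}$ and $\Phi=\sum_iL_iL_i^*$. By (1), $\langle v,\Phi v\rangle>t$. Cauchy–Schwarz gives $\langle v,\Phi^{2k}v\rangle\ge\langle v,\Phi^kv\rangle^2$. Thus $\langle v,\Phi^nv\rangle>t^n$ whenever $n$ is a power of two.

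For $z$ in the unit sphere of $\mathbb C^d$, put $w_z=\sum_i z_iu_i$. With respect to the invariant probability measure on the sphere, the monomials $z^\kappa$ of degree $n$ are orthogonal, and
$$\int|z^\kappa|^2\,dz=\frac{\kappa!}{n!\,N},\qquad N=\binom{n+d-1}{d-1}$$
[R, 1.4.8–1.4.9]. Expand $w_z^nv=\sum_{|\kappa|=n}\frac{n!}{\kappa!}z^\kappa L^\kappa v$. Since the $L_i$ and their adjoints commute,
$$\int\|w_z^nv\|^2\,dz=\frac1N\sum_{|\kappa|=n}\frac{n!}{\kappa!}\|L^\kappa v\|^2=\frac{\langle v,\Phi^nv\rangle}{N}>\frac{t^n}{N}.$$
As $N$ is polynomial in $n$, this exceeds $c^{2n}$ for a large power of two $n$. Hence some $w=w_z$ satisfies (2).

The last inference is constructive. The integrand is a polynomial in $z$ and $\bar z$, so its integral is a limit of Riemann sums whose nodes and weights can be fixed externally. If a finite convex combination of Dedekind reals exceeds $c^{2n}$, then one of those reals does.

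**Step 2: $w$ is close to a multiple of an idempotent.**

We have $c^n<\|w^n\|\le\|w^4\|^{n/4}$, so $1\ge\|w^2\|\ge\|w^3\|>c^4$. Therefore
$$\|w\otimes w^2-\Delta(w^3)\|^2=\|w^2\|^2-\|w^3\|^2<10^{-4}.$$
Since $\Delta(w^3)$ is a symmetric tensor, $\|w\otimes w^2-w^2\otimes w\|<0.02$. Applying $w^*\otimes1$ gives
$$\|w^2-\lambda w\|<0.02,\qquad\text{where }\lambda=\langle w,w^2\rangle.$$
In particular $0.97<|\lambda|\le1$. Put $x=w/\lambda$ and $r=4(x^2-x)$, so that $1\le\|x\|<1.04$ and $\|r\|<0.09$. Define
$$b=\sum_{k\ge1}\binom{-1/2}{k}r^k,\qquad e=x+xb-\tfrac12b.$$
The coefficients of the series have modulus at most $\frac12$. So $\|b\|<0.05$, whence $\|e-x\|<0.08$ and $0.9<\|e\|<1.2$. After formally adjoining a unit,
$$(2e-1)^2=(2x-1)^2(1+b)^2=(1+r)(1+b)^2=1.$$
Thus $e^2=e$.

**Step 3: $e$ is group-like.**

Give $A\otimes A$ the factorwise product. Its norm is submultiplicative, because $\Delta^*\otimes\Delta^*$ is a contraction. For $\xi\in A\otimes A$ we have
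$$\xi\cdot\Delta e=\Delta\big((\Delta^*\xi)\,e\big),$$
as (1) shows on simple tensors. In particular $(e\otimes e)\cdot\Delta e=\Delta e$.

Put $q=e\otimes e-\Delta e$. Then $\Delta^*q=e^2-e=0$, so $q\cdot\Delta e=0$ and $q^2=q\cdot(e\otimes e)=q$. Hence $\|q\|\le\|q\|^2$. But $\|q\|^2=\|e\|^4-\|e\|^2<1$. It follows that $q=0$, and then that $\|e\|=1$.

**Step 4: $|\langle e,v\rangle|>0$.**

Write $w=\mu e+y$ with $y\perp e$. Then $|\mu|\le1$ and $\|y\|\le\|w-\lambda e\|<0.08$. Lemma 1 gives $ey=0$, so $w^nv=\mu^n\langle e,v\rangle e+y^nv$. By (2),
$$|\langle e,v\rangle|>c^n-0.08^n>0.\qquad∎$$

## 3. Covers and total families

From now on $\mathcal T$ and $\mathcal C$ are as in the Theorem.

An arrow $g:U\to X$ of $\mathcal T$ has *bounded fibres* if, for some external $n$, every fibre has at most $n$ elements. It then induces an operator
$$g_!:\ell^2U\to\ell^2X,\qquad\delta_u\mapsto\delta_{g(u)},$$
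of norm at most $\sqrt n$. The adjoint is $\delta_x\mapsto\sum_{g(u)=x}\delta_u$.

The next lemma is the only consequence of separation that we need. It is due to Henry [H2, Theorem 5.2], and is also an input to [H1]. We include a direct proof.

**Lemma 3.** *Let $X$ be separating and let $U\to X$ be any arrow. Then $U$ is separating, and $U$ is the union of its subobjects with bounded fibres over $X$.*

*Proof.* Replacing $\mathcal T$ by $\mathcal T/X$, assume that $X=1$ and that the diagonal $D:\mathcal T\to\mathcal T\times\mathcal T$ is proper. The diagonal of $\mathcal T/U$ is the closed inclusion $\mathcal T/U\to\mathcal T/(U\times U)$ followed by a pullback of $D$. So it is proper.

Let $p_1,p_2$ be the projections of $\mathcal T\times\mathcal T$. Equality on $U$ gives elements $[x=y]$ of the frame $D_*\Omega$, for $x\in p_1^*U$ and $y\in p_2^*U$, and $\bigvee_y[x=y]=\top$. By compactness, the objects
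$$W_n=\Big\{(x,y_1,\dots,y_n):\bigvee_j[x=y_j]=\top\Big\}\subseteq p_1^*U\times p_2^*U^n$$
together cover $p_1^*U$.

A product of toposes is generated by products of objects of the factors. So $W_n$ is a union of rectangles $p_1^*V\times p_2^*V'$ with $V\subseteq U$ and $V'\subseteq U^n$. Applying $D^*$, we find that the first projections of the objects $V\times V'$ cover $U$, and that $x\in\{y_1,\dots,y_n\}$ holds on $V\times V'$. The image of such a projection therefore has at most $n$ elements. ∎

Fix an inhabited separating object $B$ whose subobjects generate $\mathcal T$. For instance, multiply an inhabited separating object by the coproduct of a set of generators. Let $\mathcal S$ be the full subcategory of subobjects of the powers $B^k$, $k\ge1$. It is small, generating, and closed under subobjects and binary products. Its objects are separating, so $\ell^2X\in\mathcal C$ for $X\in\mathcal S$.

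A *section* of a Hilbert space $H$ of $\mathcal T$ will mean an arrow $s:X\to H$ with $X\in\mathcal S$ and $\|s\|$ bounded by an external constant. Any arrow $s:X\to H$ is bounded on the subobjects $\{\|s\|\le k\}$, which cover $X$. Thus the sections cover $H$.

Since $\mathcal T$ is Boolean, bounded inhabited sets of reals have suprema internally. By the Riesz theorem, a bounded increasing net of positive operators on $H$ therefore has an internal weak limit. This limit is its supremum in $\operatorname{End}(H)$.

**Lemma 4.** *A representation $\rho$ preserves total families.*

*Proof.* Let $(T_i:H_i\to H)$ be a total family in $\mathcal C$. For a finite set $J$ of indices and $n\ge1$, put
$$a=n\sum_{i\in J}T_iT_i^*,\qquad b_{J,n}=a(1+a)^{-1}=1-(1+a)^{-1}.$$
Inversion reverses the order, so the $b_{J,n}$ form an increasing net. Let $b\le1$ be its supremum. For all $i$ and $n$,
$$0\le T_i^*(1-b)T_i\le T_i^*(1+nT_iT_i^*)^{-1}T_i\le 1/n.$$
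Thus $(1-b)T_i=0$ for all $i$, and $b=1$.

By normality, $\rho(b_{J,n})\to1$ weakly. The convergence is strong, because $\|P\xi\|^2\le\langle\xi,P\xi\rangle$ whenever $0\le P\le1$. Finally, the range of $\rho(b_{J,n})$ lies in the span of the ranges of the $\rho(T_i)$. ∎

## 4. Evaluating sections

Fix a representation $\rho$ in $\mathcal E$. For $X\in\mathcal S$, the space $A_X=\rho(\ell^2X)$ is a Frobenius algebra with comultiplication $\rho(\Delta)$. Let $F(X)\subseteq A_X$ be its object of group-like vectors.

A section $s:X\to H$, with $H\in\mathcal C$, defines a morphism of $\mathcal C$:
$$\Gamma_s:\ell^2X\to\ell^2X\otimes H,\qquad\delta_x\mapsto\delta_x\otimes s(x).$$
Its adjoint is $\delta_x\otimes h\mapsto\langle s(x),h\rangle\delta_x$. Define the *value of $s$ at $e\in F(X)$* by
$$s[e]=(e^*\otimes1)\,\rho(\Gamma_s)\,e\ \in\rho(H).$$

On basis vectors one checks that $\Gamma_s\Delta^*=(\Delta^*\otimes1)(1\otimes\Gamma_s)$. Apply $\rho$ and evaluate at $e\otimes a$, where $a\in A_X$. By Lemma 1, the result is
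$$\langle e,a\rangle\,\rho(\Gamma_s)e=e\otimes(e^*\otimes1)\rho(\Gamma_s)a.$$
Taking first $a=e$, and then arbitrary $a$, we obtain
$$\rho(\Gamma_s)e=e\otimes s[e],\qquad (e^*\otimes1)\rho(\Gamma_s)a=\langle e,a\rangle\,s[e].\tag{3}$$

For $g:X\to Y$ in $\mathcal S$, let $\delta_g:X\to\ell^2Y$ be the section $x\mapsto\delta_{g(x)}$. Put
$$F(g)e=\delta_g[e].$$

**Lemma 5.** *This makes $F$ a functor $\mathcal S\to\mathcal E$. For $e\in F(X)$ the following rules hold.*

- **(a)** *The map $s\mapsto s[e]$ is linear, and $(Ts)[e]=\rho(T)s[e]$ for morphisms $T$ of $\mathcal C$.*
- **(b)** *$(s\otimes t)[e]=s[e]\otimes t[e]$, where $(s\otimes t)(x)=s(x)\otimes t(x)$.*
- **(c)** *If $r\le\|s\|\le r'$ on $X$, for constants $r,r'\ge0$, then $r\le\|s[e]\|\le r'$.*
- **(d)** *$(sg)[e]=s[F(g)e]$ for $g:X\to Y$ and sections $s:Y\to H$.*

*Proof.* Rules (a), (b) and (c) follow from (3), the linearity of $s\mapsto\Gamma_s$, and the relations
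$$\Gamma_{Ts}=(1\otimes T)\Gamma_s,\qquad\Gamma_{s\otimes t}=(\Gamma_s\otimes1)\Gamma_t,\qquad r^2\le\Gamma_s^*\Gamma_s\le r'^2,$$
all of which $\rho$ preserves. Since $\Delta\delta_g=\delta_g\otimes\delta_g$ and $\|\delta_g\|=1$, these rules show that $F(g)e$ is group-like.

Evaluating the identity $\Gamma_s\delta_g=\delta_g\otimes sg$ at $e$ gives
$$\rho(\Gamma_s)F(g)e=F(g)e\otimes(sg)[e].$$
Comparison with (3) proves (d). Taking $s=\delta_h$ in (d) gives $F(hg)=F(h)F(g)$. Finally, $F(\mathrm{id})=\mathrm{id}$ because $\Gamma_{\delta_{\mathrm{id}}}=\Delta$. ∎

**Lemma 6.** *Let $g:U\to X$ in $\mathcal S$ have bounded fibres, and let $e\in F(X)$. Then*
$$\rho(g_!)^*e=e_1+\dots+e_k$$
*for some $k\ge0$ and some $e_j\in F(U)$ lying over $e$, that is, with $F(g)e_j=e$.*

*Proof.* Put $v=\rho(g_!)^*e$. For $e'\in F(U)$, rule (a) gives $\rho(g_!)e'=F(g)e'$, since $g_!\delta_{\mathrm{id}}=\delta_g$. By Lemma 1,
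$$\langle e',v\rangle=\langle F(g)e',e\rangle$$
is $0$ or $1$, and it is $1$ exactly when $e'$ lies over $e$.

Suppose we have orthonormal $e_1,\dots,e_k\in F(U)$ over $e$, starting with $k=0$. Then $v_k=v-\sum_je_j$ is orthogonal to each $e_j$, and $\|v_k\|^2=\|v\|^2-k$.

If $\|v_k\|>0$, Proposition 2 gives $e'\in F(U)$ with $|\langle e',v_k\rangle|>0$. This $e'$ differs from every $e_j$, so it is orthogonal to them. Hence $\langle e',v\rangle=\langle e',v_k\rangle=1$. Thus $e'$ extends the list, and $\|v_k\|\ge1$.

In particular, $\|v_k\|<1$ forces $v_k=0$. At each stage $\|v_k\|>0$ or $\|v_k\|<1$, so we either extend the list or finish. The process stops because $k\le\|v\|^2$. ∎

## 5. Proof of the Theorem

### 5.1. The functor $f\mapsto f^\sharp$

For a geometric morphism $f:\mathcal E\to\mathcal T$, the functor $f^\sharp$ is a symmetric monoidal $*$-functor with $f^\sharp\ell^2X=\ell^2f^*X$. It preserves inhabited spaces, such as $\ell^2B$, so it is non-degenerate.

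It is also normal. If $a_i\uparrow a$ and $\varepsilon>0$ is rational, the geometric formula $\bigvee_i\big(\langle h,(a-a_i)h\rangle<\varepsilon\big)$ holds for all $h\in H$, and hence for all $h\in f^*H$. Monotonicity, density and polarisation give weak convergence on $f^\sharp H$.

For a section $s:X\to H$ and $x\in f^*X$, let $s_f(x)$ be the image of $(f^*s)(x)$ in $f^\sharp H$. Since sections cover $H$, these vectors make up the image of $f^*H$, which is a dense $\mathbb Q[i]$-subspace of $f^\sharp H$.

A natural transformation $\alpha:f^*\to f'^*$ respects the algebraic operations and the subobjects $\{r<\|h\|<r'\}$. It therefore induces a morphism of representations $\alpha^\sharp$, determined by
$$\alpha^\sharp(s_f(x))=s_{f'}(\alpha_Xx).\tag{4}$$

### 5.2. A representation gives a geometric morphism

Let $\rho$ be a representation and let $F$ be its functor from §4. We check the conditions of Diaconescu's theorem.

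*Covers.* Let $(g_i:U_i\to X)$ be a cover in $\mathcal S$. After refining it by Lemma 3, we may assume that all $g_i$ have bounded fibres. The family $(g_{i!})$ is total, so $(\rho(g_{i!}))$ is total by Lemma 4. Each $e\in F(X)$ is a unit vector, so $\|\rho(g_{i!})^*e\|>0$ for some $i$. The sum in Lemma 6 is then non-empty, and $e$ lifts to $F(U_i)$.

*(F1).* Some square-integrable $H$ has $\rho(H)$ inhabited. In the reduced case this is the hypothesis, and otherwise we take $H=\ell^2B$. There is a total family of morphisms $\ell^2Y\to H$ with $Y$ separating. By Lemma 3, $Y$ is covered by arrows $g:U\to Y$ with $U\in\mathcal S$ and bounded fibres. Composing with the $g_!$ gives a total family of morphisms $\ell^2U\to H$. By Lemma 4, some $A_U$ contains a vector of positive norm. By Proposition 2, $F(U)$ is then inhabited.

*(F2).* Let $e\in F(X)$ and $e'\in F(Y)$. The vector $e''=e\otimes e'$ is group-like in $A_{X\times Y}=A_X\otimes A_Y$. On $X\times Y$ we have $\delta_{\mathrm{id}}=\delta_{\pi_1}\otimes\delta_{\pi_2}$, so (b) gives
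$$e\otimes e'=F(\pi_1)e''\otimes F(\pi_2)e''.$$
Take the inner product with $e\otimes e'$. Lemma 1 then gives $F(\pi_1)e''=e$ and $F(\pi_2)e''=e'$.

*(F3).* Suppose $F(g)e=F(h)e$. The equaliser $Z$ of $g,h$ and its complement $Z'$ cover $X$, so $e$ lifts to $F(Z)$ or to $F(Z')$. On $Z'$ the section $\delta_g-\delta_h$ has constant norm $\sqrt2$, whereas its value at a lift of $e$ would be $0$, by (a) and (d). This contradicts (c). So $e$ lifts to $F(Z)$.

We obtain $f:\mathcal E\to\mathcal T$, and we identify $f^*|_{\mathcal S}$ with $F$.

### 5.3. The isomorphism $f^\sharp\cong\rho$

For every $H\in\mathcal C$, we claim that the formula
$$\theta_H:f^\sharp H\to\rho(H),\qquad s_f(e)\longmapsto s[e]\tag{5}$$
defines a unitary operator.

*It defines an isometry.* First we show that
$$\|s[e]\|=\|s_f(e)\|.\tag{6}$$
For rational $\varepsilon>0$, the subobjects $X_k=\{k\varepsilon\le\|s\|\le(k+1)\varepsilon\}$ cover the domain of $s$. So $e$ lifts to some $F(X_k)=f^*X_k$. Both norms then lie in $[k\varepsilon,(k+1)\varepsilon]$, the first by (c) and (d). This proves (6).

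By (F2) and (d), any two pairs $(s,e)$ and $(t,e')$ can be replaced by pairs with a common domain and a common element. This changes neither side of (5). Rule (a), with (6) applied to $s-t$, now shows that (5) is well defined, $\mathbb Q[i]$-linear and isometric on a dense subspace. It extends by continuity to a complex-linear isometry.

The family $\theta$ is natural by (a) and respects tensor products by (b). When $\mathcal C=\mathcal H(\mathcal T)$ it also respects the unit, because the constant section $1$ has value $1$.

*It is surjective.* For $X\in\mathcal S$, consider all pairs $(g,s)$ in which $g:U\to X$ is an arrow of $\mathcal S$ with bounded fibres and $s:U\to H$ is a section. By Lemma 3, these pairs cover $X\times H$. Hence the operators
$$R_{g,s}=(g_!\otimes1)\Gamma_s:\ell^2U\to\ell^2X\otimes H,\qquad\delta_u\mapsto\delta_{g(u)}\otimes s(u),$$
form a total family. By Lemma 4, so do the $\rho(R_{g,s})$.

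By (F1), we may internally take $X$ and $e\in F(X)$. The map $e^*\otimes1:A_X\otimes\rho(H)\to\rho(H)$ is a bounded surjection. Thus the vectors $(e^*\otimes1)\rho(R_{g,s})a$, with $a\in A_U$, span a dense subspace of $\rho(H)$. By Lemma 6 and (3),
$$(e^*\otimes1)\rho(R_{g,s})a=\sum_j(e_j^*\otimes1)\rho(\Gamma_s)a=\sum_j\langle e_j,a\rangle\,s[e_j],$$
which lies in the image of $\theta_H$. An isometry with complete domain and dense image is surjective.

So $\theta$ is an isomorphism of representations, and $f\mapsto f^\sharp$ is essentially surjective.

### 5.4. Full faithfulness

For a representation of the form $f^\sharp$, we have $A_X=\ell^2f^*X$. Its group-like vectors are the $\delta_x$, and the definition of evaluation gives $s[\delta_x]=s_f(x)$.

Let $\nu:f^\sharp\to f'^\sharp$ be a morphism of representations. Being isometric, natural and monoidal, it preserves group-like vectors. So for $X\in\mathcal S$ there is a unique map $\alpha_X:f^*X\to f'^*X$ with
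$$\nu(\delta_x)=\delta_{\alpha_Xx}.\tag{7}$$
Applying $\nu$ to the first identity in (3) gives $\nu(s[e])=s[\nu e]$. In other words,
$$\nu(s_f(x))=s_{f'}(\alpha_Xx).\tag{8}$$
For $s=\delta_g$, this says that $\alpha$ is natural on $\mathcal S$. By Diaconescu's theorem, $\alpha$ extends uniquely to a natural transformation $f^*\to f'^*$.

Comparing (8) with (4) gives $\nu=\alpha^\sharp$. Any transformation inducing $\nu$ satisfies (7), so $\alpha$ is the only one. Thus $f\mapsto f^\sharp$ is fully faithful, and the Theorem is proved. ∎
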